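\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fQ}{\mathfrak{Q}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\begin{document}
\title[]{Construction of Galois extensions of number fields whose
$p$-class group has prescribed Galois module structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Throughout, $p$ is a prime number and $G$ is a finite group.
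For a number field $K$, let $E_K$ be its unit group, $A_K$ its $p$-class group,
$H_K$ its maximal unramified abelian $p$-extension, and $L_p(K)$ its maximal
unramified $p$-extension. Put $\cE_K:=E_K\otimes\Z_p$.
The word ``unramified'' always includes the archimedean primes.
The subject of this paper is which $\Z_p[G]$-modules arise as $A_K$, and hence
as $\cE_K$, when $K/k$ ranges over the unramified $G$-extensions.

The structure of $\cE_K$ is strongly constrained when ramification and class
ranks are bounded (Burns \cite{B}, Burns--Lim--Maire \cite{BLM},
Kumon--Lim \cite{KL}).
Without such bounds, Ozaki \cite{Oz2} proved for cyclic $p$-groups, $p$ odd,
that every lattice allowed by Herbrand's unit theorem occurs up to free summands.
Kataoka--Ozaki \cite{KO} extended this to all $p$-groups, $p$ odd.
Both proofs first prescribe the class group, by means of Ozaki's theorem
\cite{Oz1} that every finite $p$-group is of the form $\Gal(L_p(k)/k)$.
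That theorem extends a result of Yahagi \cite{Y} on $p$-class groups, and it has been refined
by Hajir--Maire--Ramakrishna \cite{HMR} and Kim \cite{Ki}.

These constructions start from a field whose $p$-class field tower is trivial
or finite, and climb by $p$-extensions.
For a general group $G$ one has to start from some $G$-extension.
Its class group is unknown and its $p$-class field tower may be infinite.
We show that all of this can be confined to a single fixed direct summand:

\begin{thm}\label{thm1}
For every finite group $G$ there is a finite $\Z[G]$-module $J$ with the
following property. For every prime number $p$ and every finite
$\Z_p[G]$-module $A$, there is an unramified $G$-extension $K/k$ of totally real
number fields such that
\[
A_K\simeq A\oplus(J\otimes\Z_p)
\]
as $\Z_p[G]$-modules.
\end{thm}

Here $G$ need not be solvable, $p$ may divide $\#G$, and $p=2$ is allowed.

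Theorem \ref{thm1} is the abelian part of a version of Ozaki's theorem on class field towers
for arbitrary finite groups.
By a {\it $p$-cover} of $G$ we mean a profinite group $\Pi$ with a surjection
$\Pi\to G$ whose kernel $\pi$ is a finitely generated pro-$p$ group.
Maps between $p$-covers are required to commute with the maps to $G$.
Let $\pi_0:=\pi$ and $\pi_{c+1}:=\pi_c^p[\pi_c,\pi_c]$, and put
\[
\Pi^{(c)}:=\Pi/\pi_c,\qquad \Pi^{\ab}:=\Pi/[\pi,\pi].
\]
The groups $\Pi^{(c)}$ are finite.
An unramified $G$-extension $K/k$ gives the $p$-covers
\[
\Pi_K:=\Gal(L_p(K)/k),\qquad \cG_K:=\Pi_K^{\ab}=\Gal(H_K/k).
\]

\begin{thm}\label{thm2}
For every finite group $G$ and every prime number $p$, there is a $p$-cover $\Pi$
of $G$, with $\Pi^{\ab}$ finite, for which the following hold.

(1) Let $c\ge1$, and let $\Gamma$ be a $p$-cover with $\Gamma=\Gamma^{(c)}$ which
maps onto $\Pi^{(c)}$. Then $\Gamma\simeq\Pi_K^{(c)}$ for some unramified
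$G$-extension $K/k$.

(2) Let $\cG$ be a finite $p$-cover with $\cG=\cG^{\ab}$ which maps onto
$\Pi^{\ab}$. Then $\cG\simeq\Gal(H_K/k)$ for some unramified $G$-extension $K/k$.

In both cases $K$ can be taken totally real and of arbitrarily large degree.
For given $G$, one can take $\Pi=G$ for all but finitely many $p$.
\end{thm}

When $\Pi=G$, part (1) with $c$ large says that every finite $p$-cover of $G$
is a full group $\Pi_K$. This is the setting of \cite{Oz1}, \cite{HMR} and \cite{Ki}
if $G$ is a $p$-group. The point of Theorem \ref{thm2} is that it needs no hypothesis on $(G,p)$.
Through the Tate sequence it also removes the restriction on $G$ from the
main theorems of \cite{Oz2} and \cite{KO}:

\begin{cor}\label{cor1}
Let $p$ be odd, $G$ any finite group, and $C$ a $\Z_p[G]$-lattice for which
$(C\otimes\Q_p)\oplus\Q_p$ is free over $\Q_p[G]$.
Then $\cE_K\simeq C\oplus\Z_p[G]^{\oplus s}$ for some unramified $G$-extension
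$K/k$ and some $s\ge0$.
\end{cor}

The results have three limits.
First, we do not prove that one can take $J=0$.
That would give, for all $G$ and $p$, a $G$-extension of class number prime to $p$,
which we do not know how to construct.
Second, only one prime $p$ is treated at a time.
Third, if $\Pi\ne G$, the tower is prescribed to any finite depth but not in full.

The paper is arranged as follows.

In Section 2, we bound the free rank of $\cE_K$ from below in terms of the degree
and the rank of $A_K$, and we produce primes with given residue maps on units.

In Section 3, we show that a suitable cyclic base change makes the rank of $A_K$
small in comparison with the degree, whatever it was at the start.
This replaces the assumption that the tower is finite.

In Section 4, we show that once the rank is small, the group $\cG_K$ can be
kept, or enlarged in a prescribed way, by a base change of degree $p$.

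In Section 5, we prove Theorems \ref{thm1} and \ref{thm2}.

In Section 6, we deduce Corollary \ref{cor1}.

\section{Free summands of unit groups and choice of primes}
We write $g:=\#G$, and $d(X)$ for the minimal number of generators of a
pro-$p$ group $X$.
A $G$-extension $K/k$ is called {\it admissible} if it is unramified, $K$ is totally
real, and $p$ is unramified in $K/\Q$.

We use the Tate sequence of Ritter--Weiss \cite{RW} in the form given in
\cite[Section 2.1 and Corollary 2.2]{KO}.
Let $I$ be the augmentation ideal of $\Z_p[G]$.
For a finite $\Z_p[G]$-module $A$, there is a natural isomorphism
$H^2(G,A)\simeq\mathrm{Ext}^1_{\Z_p[G]}(I,A)$.
It attaches to a group extension $\cG$ of $G$ by $A$ an exact sequence
\begin{equation}\label{split}
0\longrightarrow A\longrightarrow B(\cG)\longrightarrow I\longrightarrow0.
\end{equation}
For every unramified $G$-extension $K/k$ there is an exact sequence of finitely
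generated $\Z_p[G]$-modules
\begin{equation}\label{tate}
0\longrightarrow\cE_K\longrightarrow P\longrightarrow F\longrightarrow
B(\cG_K)\longrightarrow0
\end{equation}
with $P$ cohomologically trivial and $F$ free.

The next lemma is an explicit bound of the kind found in \cite{B} and \cite{KL}.
For a finite set $S$ of primes of $k$, let $E_{K,S}$ be the $S$-unit group of $K$.

\begin{lem}\label{free}
Let $K/k$ be admissible. Then $\cE_K$ has a free direct summand of rank at least
\[
[k:\Q]-3g^3(d(A_K)+1).
\]
Every free direct summand of $\cE_K$ is also a direct summand of
$E_{K,S}\otimes\Z_p$.
\end{lem}
{\it Proof.}\ \ \
Every extension of a $\Z_p[G]$-lattice by a projective lattice splits, as one sees by
taking $\Z_p$-duals.
The second assertion follows by applying this to $E_{K,S}\otimes\Z_p$ modulo torsion,
because $E_{K,S}/E_K$ is torsion free.

For a lattice $X$, let $s(X)$ be the $\Z_p$-rank of the complement of a maximal projective
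summand. By Schanuel's lemma and duality, an exact sequence of lattices
$0\to X_1\to X_2\to X_3\to0$ with $X_2$ projective satisfies
$s(X_1)\le gs(X_3)$ and $s(X_3)\le gs(X_1)$.
For arbitrary $X_2$ we have $s(X_2)\le s(X_1)+s(X_3)$, since the projective summands of
$X_1$ and $X_3$ split off.
A free presentation $0\to X'\to F'\to X_3\to0$ gives an exact sequence
$0\to X'\to X_1\oplus F'\to X_2\to0$. Hence
\begin{equation}\label{size}
s(X_1)\le s(X_2)+gs(X_3).
\end{equation}

Let $\mu$ be the torsion subgroup of $\cE_K$. It has order at most $2$, and it is also
the torsion subgroup of $P$ in \eqref{tate}.
Take a surjection from a free module onto $P$.
Its kernel $P'$ is a cohomologically trivial lattice, so it is projective.
Let $N$ be the inverse image of $\mu$.
There is a surjection $P'\oplus\Z_p[G]\to N$ whose kernel has $\Z_p$-rank $g$.
So $s(N)\le g^2$ and $s(P/\mu)\le g^3$.

Put $d:=d(A_K)$. The module $B(\cG_K)$ is generated by $d+g$ elements, so the
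kernel $X_3$ of $F\to B(\cG_K)$ has $s(X_3)\le g(d+g)$.
Applying \eqref{size} to $0\to\cE_K/\mu\to P/\mu\to X_3\to0$, we get
\[
s:=s(\cE_K/\mu)\le g^2d+2g^3 .
\]

Write $\cE_K/\mu=X\oplus P''$ with $P''$ projective and $X$ of rank $s$, and put
$r:=[k:\Q]$.
By Herbrand's theorem the character of $P''$ is $r\cdot\mathrm{reg}-1-\chi_X$.
Let $W$ be a simple $\F_p[G]$-module with Brauer character $\varphi_W$.
Then (see \cite[Section 18]{Se})
\[
\dim\Hom_G(P'',W)=\frac1g\sum_{x\ p\text{-regular}}\chi_{P''}(x^{-1})\varphi_W(x)
\ge(r-1-s)\dim W .
\]
Since $\dim\Hom_G(\Z_p[G],W)=\dim W$, the module $P''$ has a free summand of
rank at least $r-1-s\ge r-3g^3(d+1)$. This summand lifts to $\cE_K$.
\hfill$\Box$

\medskip

Fix $n\ge1$. Let $\fq\nmid p$ be a prime of $k$ lying below a prime of $K(\mu_{p^n})$
which is unramified and of degree one over $\Q$. Then $\fq$ splits completely in
$K(\mu_{p^n})$.
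We call $\fq$ {\it marked} when we have chosen a prime $\fQ\mid\fq$ of $K$ and a surjection
$\log_\fq:(\mathcal{O}_K/\fQ)^\times\to\Z/p^n$.
We then define the surjective $G$-homomorphism
\[
\rho_\fq:\prod_{\fQ'\mid\fq}\mathcal{O}_{K_{\fQ'}}^\times\longrightarrow(\Z/p^n)[G],
\qquad
\rho_\fq(x):=\sum_{\sigma\in G}\log_\fq\bigl((\sigma^{-1}x)_\fQ\bigr)\,\sigma .
\]
Its kernel consists of the $p^n$-th powers.

\begin{lem}\label{primes}
Let $K/k$ be admissible.

(1) Let $S$ be a finite set of primes of $k$ not dividing $p$, and let
$\rho:E_{K,S}\to(\Z/p^n)[G]$ be a $G$-homomorphism.
Then $\rho_\fq=\rho$ on $E_{K,S}$ for infinitely many marked primes $\fq$.

(2) Let $n=1$, and let $\Phi$ be a free direct summand of $\cE_K$ of rank $e+d(A_K)$.
Then $\Phi$ has a free direct summand $\Phi'$ of rank $e$ with the following property.
For every $G$-homomorphism $\rho:\Phi'\to\F_p[G]$ and every $a\in A_K$, there are
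infinitely many marked primes $\fq$ such that $\rho_\fq=\rho$ on $\Phi'$ and the class of $\fQ$ in
$A_K$ is $a$.
\end{lem}
{\it Proof.}\ \ \
(1) The kernel of
$K^\times/K^{\times p^n}\to K(\mu_{p^n})^\times/K(\mu_{p^n})^{\times p^n}$ is
$H^1((\Z/p^n)^\times,\mu_{p^n})$.
This group is trivial unless $p=2$ and $n\ge2$.
In that case it has order $2$ and is generated by $(1+\sqrt{-1})^{2^n}$, whose valuation at the
primes of $K$ above $2$ is $2^{n-1}$.
So $E_{K,S}/E_{K,S}^{p^n}$ injects into $K(\mu_{p^n})^\times/K(\mu_{p^n})^{\times p^n}$
in all cases.
By Kummer theory and Chebotarev's theorem, every character $E_{K,S}\to\Z/p^n\simeq\mu_{p^n}$
is therefore the power residue symbol at infinitely many primes of $K(\mu_{p^n})$ of degree one.
We apply this to the character that gives the coefficient of $1\in G$ in $\rho$, and take
the residue symbol as $\log_\fq$. That coefficient determines $\rho$.

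(2) Let $Z\subseteq\Phi/p$ consist of the classes that become $p$-th powers in
$H_K(\mu_p)$. Then $\dim Z\le d(A_K)$.
So, after choosing a basis of $\Phi$, we find $d(A_K)$ coordinates whose joint projection
is injective on $Z$. Let $\Phi'$ be spanned by the other basis vectors.
The Kummer extension of $K(\mu_p)$ defined by $\Phi'/p$ has Galois group
$\Hom(\Phi',\mu_p)$ and is linearly disjoint from $H_K(\mu_p)$.
Also $\Gal(H_K(\mu_p)/K(\mu_p))\simeq A_K$.
Chebotarev's theorem for the compositum finishes the proof as in (1).
\hfill$\Box$

\section{Ranks of class groups in cyclic extensions of large degree}
In the following proposition the coefficient of $p^n$ depends on $G$ alone.
It involves neither $A_K$ nor $[k:\Q]$.

\begin{prop}\label{rank}
Let $K/k$ be admissible with $[k:\Q]\ge2g+3$.
There is a constant $\kappa$ such that, for every $n\ge2$, there is a cyclic
extension $k'/k$ of degree $p^n$ for which $Kk'/k'$ is an admissible $G$-extension and
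\[
d(A_{Kk'})\le g(g+2)p^n+\kappa .
\]
\end{prop}

We lower Selmer groups by adding primes with a transverse local condition.
This device is familiar from the theory of Kolyvagin systems \cite{MR}.
We apply it to the simple $\F_p[G]$-modules rather than to $\F_p[G]$, because
$\cE_K$ may have no free summand at this stage.

\medskip

{\it Proof.}\ \ \
Fix $n$, and put $r:=[k:\Q]$ and $\Omega:=K(\mu_{p^n})$.
Below, $W$ runs over the simple $\F_p[G]$-modules and $W^*:=\Hom(W,\mu_p)$.
The group $\Gal(\Omega/k)\simeq G\times(\Z/p^n)^\times$ is generated by $g+1$ elements.
Hence
\begin{equation}\label{infl}
\dim H^1(\Gal(\Omega/k),X)\le(g+1)\dim W\qquad(X=W,\ W^*).
\end{equation}

{\it Step 1: Selmer groups.}
For each prime $\fq$ of $k$ that splits completely in $\Omega$, fix a totally ramified
character $\chi_\fq:k_\fq^\times\to\Z/p^n$.
Let $\bar\chi_\fq\in H^1(k_\fq,\F_p)$ be its reduction.
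For a finite set $T$ of such primes, let $\Sel_T(W)\subseteq H^1(k,W)$ be defined by the
local conditions
\begin{itemize}
\item $\bar\chi_\fq\otimes W$ at $\fq\in T$,
\item the unramified classes at the other finite primes,
\item $0$ at the real primes.
\end{itemize}
Let $\Sel_T^*(W)\subseteq H^1(k,W^*)$ be defined by the orthogonal conditions.
At each finite prime the local condition has the same dimension as the local $H^0$.
So the Greenberg--Wiles formula \cite[(8.7.9)]{NSW} gives
\[
\dim\Sel_T(W)-\dim\Sel^*_T(W)=\dim H^0(k,W)-\dim H^0(k,W^*)-r\dim W .
\]
In particular $\dim\Sel^*_T(W)\ge(r-1)\dim W$.
The field $\mathrm{End}_G(W)$ has degree at most $\dim W$ over $\F_p$.
By \eqref{infl}, the image of $\Sel_T^*(W)$ in $\Hom(G_\Omega,W^*)$ therefore has dimension at least
$r-g-2\ge g+1$ over this field.
Here $G_\Omega$ is the absolute Galois group of $\Omega$.

{\it Step 2: Choice of $T$.}
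Suppose that some $\phi\in\Sel_T(W_0)$, for a simple module $W_0$, has non-zero restriction to $G_\Omega$.
For each $W$, choose $\dim W$ classes in $\Sel_T^*(W)$ whose restrictions to $G_\Omega$
are linearly independent over the endomorphism field.
If $W^*\simeq W_0$, choose them so that they remain independent when $\phi$ is added.
This is possible because $\dim W\le g$.
The modules $W^*$ are simple and pairwise non-isomorphic.
Hence all these homomorphisms together map $G_\Omega$ onto the direct sum of their targets.
By Chebotarev's theorem there is a prime $\fq\notin T$, split completely in $\Omega$, such that
\begin{itemize}
\item[(a)] $\Sel_T^*(W)\to H^1_{\mathrm{ur}}(k_\fq,W^*)\simeq W^*$ is onto for every $W$,
\item[(b)] $\phi$ is non-zero at $\fq$.
\end{itemize}
By (a) and the reciprocity law, every class in $\Sel_{T\cup\{\fq\}}(W)$ is unramified
at $\fq$. As $\bar\chi_\fq$ is ramified, such a class is zero at $\fq$.
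Thus $\Sel_{T\cup\{\fq\}}(W)\subseteq\Sel_T(W)$ for all $W$, and by (b) the inclusion
is strict for $W_0$.

Put $t:=\sum_W\dim\Sel_\emptyset(W)$, which does not depend on $n$.
We start with one prime satisfying (a) for $T=\emptyset$, and repeat the above as long as possible.
We arrive at a set $T$ with $1\le\#T\le t+1$ such that all the groups $\Sel_T(W)$ restrict to zero on
$G_\Omega$. By \eqref{infl},
\begin{equation}\label{small}
\dim\Sel_T(W)\le(g+1)\dim W\qquad\text{for all }W.
\end{equation}

{\it Step 3: The field $k'$.}
Take a finite set $S\supseteq T$ of primes not dividing $p$ which generate the class group of $k$.
Lemma \ref{primes}(1) for the trivial extension $k/k$ gives a prime $\fq_0\notin S$ with
$\log_{\fq_0}=-\sum_{\fq\in T}\chi_\fq$ on $E_{k,S}$.
The character $\log_{\fq_0}+\sum_{\fq\in T}\chi_\fq$ of the group of $S$-ideles is then trivial on
$E_{k,S}$. So it defines a character $\chi$ of the idele class group with values in $\Z/p^n$.
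Let $k'$ be its class field.
Then $k'/k$ is cyclic of degree $p^n$, totally ramified at $T$, and unramified outside
$T\cup\{\fq_0\}$. In particular $Kk'/k'$ is an admissible $G$-extension.

{\it Step 4: The bound.}
Let $\mathfrak{G}$ be the Galois group of the maximal extension of $k$ unramified outside
$T\cup\{\fq_0\}$. Write $\F_p[\Gal(k'/k)]=\F_p[x]/(x^{p^n})$, where $\sigma\in\mathfrak{G}$ acts as
$(1+x)^{\chi(\sigma)}$. Put
\[
W_j:=W\otimes\F_p[x]/(x^j),\qquad h_j(W):=\dim H^1(\mathfrak{G},W_j)\qquad(1\le j\le p^n).
\]
For $j\ge2$ we have the exact sequence $0\to W_{j-1}\to W_j\to W\to0$, and $W_j\to W$ factors
through $W_2$. The connecting map for $j=2$ is, up to sign, the cup product with
the reduction $\bar\chi$ of $\chi$. Hence
\[
h_j(W)\le h_{j-1}(W)+\dim\ker\bigl(\bar\chi\,\cup:H^1(\mathfrak{G},W)\to H^2(\mathfrak{G},W)\bigr).
\]
For $\fq\in T$ we have $\mu_{p^2}\subseteq k_\fq$.
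So the cup product on the plane $H^1(k_\fq,\F_p)$ is non-degenerate and alternating.
A class in the above kernel therefore lies in $\bar\chi_\fq\otimes W$ at each $\fq\in T$.
It satisfies all the conditions defining $\Sel_T(W)$, except perhaps the one at $\fq_0$.

Dropping the unramified condition at a prime not dividing $p$ raises the dimension by
at most $\dim W$. By \eqref{small} the kernel thus has dimension at most $(g+2)\dim W$.
For the same reason $h_1(W)\le t+(t+2)\dim W$. Consequently
\[
h_{p^n}(W)\le\bigl((g+2)p^n+2t+2\bigr)\dim W .
\]
By Shapiro's lemma, $d(A_{Kk'})\le\dim H^1(\mathfrak{G},\F_p[G]\otimes\F_p[\Gal(k'/k)])$.
The right side is at most the sum of $h_{p^n}(W)$ over the composition factors $W$ of $\F_p[G]$.
This proves the proposition with $\kappa=g(2t+2)$.
\hfill$\Box$

\section{Enlarging the Hilbert $p$-class field}
An admissible $G$-extension $K/k$ is called {\it prepared} if $K=K^\flat k$, where
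$K^\flat/k^\flat$ is an admissible $G$-extension, $k/k^\flat$ is cyclic of degree $p$, and
restriction gives an isomorphism $\cG_K\simeq\cG_{K^\flat}$.
This notion serves only to deal with the unit $-1$ when $p=2$.

\begin{prop}\label{step}
Let $K/k$ be admissible. Let $\cG$ be a $p$-cover of $G$ with finite abelian kernel $A$, and let
$\cG\to\cG_K$ be a surjection whose kernel $Q$ is killed by $p$.
Assume that $Q=0$ or that $K/k$ is prepared, and that
\begin{equation}\label{range}
[k:\Q]\ge6g^3(d(Q)+1)(d(A)+1).
\end{equation}
Then there is a ramified cyclic extension $k'/k$ of degree $p$ such that $K':=Kk'$ is
an admissible $G$-extension of $k'$ and the following hold.

(1) $\cG_{K'}\simeq\cG$ as $p$-covers of $G$.

(2) If $N/K$ is a finite Galois extension with $K'\subseteq N\subseteq L_p(K')$ and
$N\cap H_K=K$, then $[N:K']\le\#Q$.
\end{prop}

The plan is to realize $\cG\times\Z/p$ by a ray class field and to let the second factor
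absorb the ramification, as in \cite{Oz1} and \cite{HMR}.
Further growth is excluded by Fr\"ohlich's method of central extensions \cite{F}.
For $A_K=0$, $p$ odd and $G$ a $p$-group, the statement is essentially Kim's ``main batch
proposition'' in \cite{Ki}. The two families of primes and the use of the fundamental class below
follow that paper.

\medskip

{\it Proof.}\ \ \
Put
\[
\tilde A:=A\oplus\Z/p,\qquad\tilde Q:=Q\oplus\Z/p,\qquad b:=d(\tilde Q),\qquad m:=d(\tilde A),
\]
so that $\tilde A/\tilde Q=A_K$.
Let $\alpha\in H^2(G,\tilde A)$ be the class of $\cG\times\Z/p$.
Choose generators $a_1,\dots,a_m$ of the group $\tilde A$, and a basis $x_1,\dots,x_b$ of $\tilde Q$
all of whose members have last coordinate $1$.
Put $R:=\F_p[G]$. Let $\partial:R^b\to\tilde Q$ be the $G$-homomorphism sending the $i$-th basis vector $e_i$ to $x_i$, and put
$W_1:=\ker\partial$.

\medskip

{\it Step 1: The first family of primes.}
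We have $b\le m$ and $d(A_K)<m$.
By \eqref{range} and Lemma \ref{free}, $\cE_K$ has a free direct summand of rank
$3g^3bm\ge bg+bm+d(A_K)$.
So it has a direct summand $\Phi_1\oplus\Phi_2$, where $\Phi_1$ is free of rank $bg$, and $\Phi_2$ is free of
rank $bm$ and has the property in Lemma \ref{primes}(2).

Index a basis of $\Phi_2$ by the pairs $(i,j)$ with $1\le i\le b$ and $1\le j\le m$.
Choose distinct marked primes $\fr_{ij}$ (with $n=1$) such that $\rho_{\fr_{ij}}$ is the $(i,j)$-th
coordinate modulo $p$ on $\Phi_2$, and the chosen prime of $K$ above $\fr_{ij}$ has the same image as
$a_j$ in $A_K$.

\medskip

{\it Step 2: A homomorphism that carries the class $\alpha$.}
If $Q=0$, put $K^\flat:=K$ and $k^\flat:=k$. Otherwise take $K^\flat/k^\flat$ as in the definition above.
In either case we identify $\cG_K$ with $\cG_{K^\flat}$, and write $\mathrm{N}$ for the norm from $K$ to
$K^\flat$.
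Choose a finite set $S^\flat$ of primes of $k^\flat$, not dividing $p$ and split completely in $K^\flat$.
We require that it contain the primes below the $\fr_{ij}$, and that the primes of $K$ above it generate
$A_K$. Let $S$ be the set of primes of $k$ above $S^\flat$.

Tensoring the $S$-units, the $S$-ideles and the idele class group of $K$ with $\Z_p$, we get an exact sequence
\[
0\longrightarrow U\longrightarrow\cJ\longrightarrow\cC\longrightarrow0 .
\]
The module $\cJ$ is cohomologically trivial, because $K/k$ is unramified and split at $S$.
Let $u\in H^2(G,\cC)$ be the fundamental class, and $\theta\in H^3(G,U)$ its image.
Define $U^\flat,\cJ^\flat,u^\flat,\theta^\flat$ in the same way for $K^\flat$.

We have $\mathrm{N}_*u=u^\flat$, and hence $\mathrm{N}_*\theta=\theta^\flat$.
Indeed, the corestriction from $G$ to $\Gal(K/k^\flat)=G\times\Gal(k/k^\flat)$ is $\mathrm{N}_*$ followed by
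inflation, and both corestriction and inflation preserve invariants.

Let $D$ be the free $\Z_p$-module on the primes of $K^\flat$ above $S^\flat$. It is free over $\Z_p[G]$.
Let $v:\cJ^\flat\to D$ be the divisor map.
Lift the class map $D\to A_K$ to a $G$-homomorphism $\delta:D\to\tilde A$, and put
\[
W:=\ker(\delta+\partial:D\oplus R^b\to\tilde A),\qquad W_0:=\ker(D\to A_K).
\]
The first projection gives an exact sequence $0\to W_1\to W\to W_0\to0$.
As $D\oplus R^b$ is cohomologically trivial, $H^2(G,\tilde A)\simeq H^3(G,W)$.
Let $\beta$ be the image of $\alpha$.

By the Shafarevich--Weil theorem \cite[Chapter 15]{AT}, the class of $\cG_{K^\flat}$ is the image of
$u^\flat$ under the Artin map. Since $\cG$ maps onto $\cG_{K^\flat}$, the image of $\beta$ in $H^3(G,W_0)$ is
therefore $v_*\theta^\flat$.

We claim that there is a $G$-homomorphism $\varphi:U\to R^b$ such that
\begin{equation}\label{f}
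f:=(v\mathrm{N},\varphi)\text{ maps }U\text{ into }W,\qquad f_*\theta=\beta .
\end{equation}
If $Q=0$, take $\delta$ with values in $A_K\oplus0$. Then $W=W_0\oplus W_1$, the class $\alpha$ comes from
$A_K\oplus 0$, and $\varphi=0$ works.

Now let $Q\ne0$. Let $Y$ be the third syzygy in a free resolution of $\Z_p$ over $\Z_p[G]$, with its canonical class
$y\in H^3(G,Y)$.
For every $\Z_p[G]$-module $X$, the map $h\mapsto h_*y$ from $\Hom_G(Y,X)$ to $H^3(G,X)$ is onto, and
every map in its kernel factors through a free module.
Choose $\iota:Y\to U^\flat$ with $\iota_*y=\theta^\flat$.
After adding a free summand to $Y$, we may suppose that $\iota$ is onto.
By Tate's theorem on the cup product with the fundamental class, $\iota$ induces isomorphisms on the Tate cohomology of all
subgroups of $G$. So the lattice $\ker\iota$ is projective.

Next choose $h:Y\to W$ with $h_*y=\beta$.
Its projection to $W_0$ differs from $v\iota$ by a map that factors through a free module.
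We lift this difference to $W$ through the same free module and subtract it.
Then the projection of $h$ equals $v\iota$, and still $h_*y=\beta$.

The torsion subgroup of $U$ is trivial, or is $\{\pm1\}$ with $p=2$.
It is killed by $\mathrm{N}$, since $[K:K^\flat]=p$.
Thus $\mathrm{N}:U\to U^\flat$ factors through a lattice. As $\ker\iota$ is projective, $\mathrm{N}$ lifts to
$\nu:U\to Y$. From $\iota_*\nu_*\theta=\theta^\flat$ we get $\nu_*\theta=y$.
So $f:=h\nu$ satisfies \eqref{f}, and the claim is proved.

We have $\varphi(\cE_K)\subseteq W_1$.
By Lemma \ref{free}, $\Phi_1\oplus\Phi_2$ is a direct summand of $U$.
Condition \eqref{f} is preserved if we add to $\varphi$ a map $U\to\Phi_1\oplus\Phi_2\to W_1$.
Since $\dim W_1\le bg$, we may therefore suppose that
\begin{equation}\label{phi}
\varphi(\Phi_1)=W_1,\qquad\varphi(\Phi_2)=0 .
\end{equation}

{\it Step 3: The second family of primes.}
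Let $\varpi_{ij}\in\cJ$ be a uniformizer placed at the chosen prime above $\fr_{ij}$.
By Step 1, $a_j-\delta v\mathrm{N}(\varpi_{ij})$ lies in $\tilde Q$. Write it as $\partial z_{ij}$ with $z_{ij}\in R^b$.
Define a $G$-homomorphism $\lambda:\cJ\to R^b$ by
\[
\lambda(x):=\rho_{\fr_{ij}}(x)e_i\ \text{ for local units $x$ above $\fr_{ij}$},\qquad
\lambda(\varpi_{ij}):=z_{ij},
\]
and $\lambda:=0$ on the components above all other primes of $k$.
By Lemma \ref{primes}(1) there are distinct marked primes $\fq_1,\dots,\fq_b\notin S$ such that
$\rho:=(\rho_{\fq_1},\dots,\rho_{\fq_b})$ equals $\varphi-\lambda$ on $U$.

The map $(v\mathrm{N},\lambda+\rho):\cJ\to D\oplus R^b$ restricts to $f$ on $U$.
It therefore induces a $G$-homomorphism $\psi:\cC\to\tilde A$, and $\psi_*u=\alpha$ by \eqref{f}.
The resulting map on the idele class group is continuous.
Modulo $\tilde Q$ it is the Artin map of $H_K/K$, and its image contains the $x_i$. So it is onto.

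Let $M/K$ be its class field. By the Shafarevich--Weil theorem, $M/k$ is Galois and
\[
\Gal(M/k)\simeq\cG\times\Z/p
\]
as extensions of $G$ by $\tilde A$.
The extension $M/K$ is unramified outside $T:=\{\fr_{ij}\}\cup\{\fq_i\}$.
Its inertia groups above $\fr_{ij}$ and $\fq_i$ are the conjugates of $\langle x_i\rangle$.
The decomposition group of the chosen prime above $\fr_{ij}$ is $\langle x_i,a_j\rangle$.

Let $k'$ be the fixed field of $\cG$, and put $K':=Kk'$.
The inertia groups map isomorphically onto the factor $\Z/p$.
So $k'/k$ is ramified, $M/k'$ is unramified with group $\cG$, and $K'/k'$ is admissible.

\medskip

{\it Step 4: $M$ is a full ray class field.}
Let $M'$ be the maximal abelian $p$-extension of $K$ which is unramified outside $T$ and whose inertia groups are killed
by $p$. Then $M\subseteq M'$, and $\Gal(M'/H_K)$ is the cokernel of
\[
\bigl((\rho_{\fr_{ij}})_{i,j},\ \rho\bigr):\cE_K\longrightarrow R^{bm}\oplus R^b .
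\]
On $\cE_K$, the map $\lambda$ is a linear function of the $\rho_{\fr_{ij}}$.
So we may replace $\rho$ by $\rho+\lambda=\varphi$ without changing the order of the cokernel.
By Step 1 and \eqref{phi}, the image is then $R^{bm}\oplus W_1$.
Hence $[M':H_K]=\#\tilde Q$, and $M'=M$.

\medskip

{\it Step 5: There is no further growth.}
Let $N/K$ be a finite Galois extension with $K'\subseteq N\subseteq L_p(K')$, and put $\Lambda:=\Gal(N/K)$.
The inertia groups in the $p$-group $\Lambda$ have order at most $p$.
Each is central in its decomposition group, with cyclic quotient.
So all decomposition groups are abelian.

By Step 4, the maximal abelian subextension of $N/K$ is $N\cap M$.
Commutators therefore define a surjection
\[
\omega:{\textstyle\bigwedge^2}\tilde A\longrightarrow[\Lambda,\Lambda]/[[\Lambda,\Lambda],\Lambda].
\]
The decomposition group at $\fr_{ij}$ shows that $\omega(x_i\wedge a_j)=0$.
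Thus $\omega$ vanishes on $\tilde Q\wedge\tilde A$.
If $\omega=0$, then the nilpotent group $\Lambda$ is abelian, and $N\subseteq M$.

Take first $N=H_{K'}$, which contains $M$.
The abelian group $\Gal(N/K')$ maps onto $A$, so $\omega$ vanishes on $A\wedge A$.
As $\tilde A=A+\tilde Q$, we get $\omega=0$. Hence $H_{K'}=M$, which proves (1).

Now suppose that $N\cap H_K=K$. Then $\tilde Q=\Gal(M/H_K)$ maps onto $\Gal(N\cap M/K)$.
So again $\omega=0$, and $[N:K]\le\#\tilde Q=p\,\#Q$. This proves (2).
\hfill$\Box$

\begin{rem}\label{rem1}
Since $k'/k$ is ramified of prime degree, the restriction map $\Pi_{K'}\to\Pi_K$ is onto.
If $Q=0$, it induces an isomorphism $\cG_{K'}\simeq\cG_K$ by (1).
In that case $K'/k'$ is prepared and again satisfies \eqref{range}.
\end{rem}

\section{Proofs of Theorems 1 and 2}
We first apply Proposition \ref{step} higher up in the tower.
Let $K^{(c)}$ be the subfield of $L_p(K)$ with $\Gal(K^{(c)}/k)=\Pi_K^{(c)}$.

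\begin{lem}\label{layer}
Let $c\ge1$ and let $K/k$ be admissible.
Let $\Gamma$ be a $p$-cover of $G$ with $\Gamma=\Gamma^{(c)}$, and let $\Gamma\to\Pi_K^{(c)}$ be a surjection
with elementary abelian kernel $Q$.
If $[k:\Q]$ exceeds a bound depending only on $\#\Gamma$, then there is a finite extension $k'/k$ such that
$K':=Kk'$ is an admissible $G$-extension of $k'$ and $\Pi_{K'}^{(c)}\simeq\Gamma$.
\end{lem}
{\it Proof.}\ \ \
Put $L:=K^{(c)}$ and $\Gamma_0:=\Pi_K^{(c)}$. Then $L/k$ is an admissible $\Gamma_0$-extension.
Since $c\ge1$, we have $d(\Gal(L_p(K)/K))=d(\Gal(L/K))\le\#\Gamma$.
Schreier's inequality gives $d(A_L)\le(\#\Gamma)^2$.

Consider the $p$-cover $\cG:=\cG_L\times_{\Gamma_0}\Gamma$ of $\Gamma_0$. Its kernel is $A_L\oplus Q$.
So condition \eqref{range}, for $L/k$ and $\cG\to\cG_L$, holds once $[k:\Q]$ exceeds a bound depending only
on $\#\Gamma$.

Suppose first that $Q=0$ or that $L/k$ is prepared.
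Let $k'$ be given by Proposition \ref{step}, and put $K':=Kk'$, $L':=Lk'$ and $N:=(K')^{(c)}$.
By Proposition \ref{step}(1), there is a field between $L'$ and $H_{L'}$ with Galois group $\Gamma$ over $k'$.
It lies in $N$, because $\Gamma=\Gamma^{(c)}$.
It remains to show that $[N:L']\le\#Q$.

The field $N$ is Galois over $k$.
Since $K'\cap L_p(K)=K$, the group $\Gal(N\cap L_p(K)/K)$ is a quotient of $\Gal(N/K')$.
Hence $N\cap L_p(K)\subseteq K^{(c)}=L$. In particular $N\cap H_L=L$, and Proposition \ref{step}(2) gives the
required bound.

In general, we first apply the case $Q=0$.
This leaves $\Pi_K^{(c)}$ unchanged and, by Remark \ref{rem1}, replaces $L/k$ by a prepared extension.
\hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{thm2}.}\ \ \
We begin with an admissible $G$-extension $K_0/k_0$ such that $[k_0:\Q]>18g^5$.
It is obtained by the following standard argument.
Embed $G$ in a symmetric group.
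By weak approximation, this symmetric group is the Galois group of a totally real field $K_*/\Q$ in which $p$ is
unramified. Put $k_*:=K_*^G$.
By weak approximation and Krasner's lemma, there is an extension $k_0/k_*$, of degree any given multiple of $g$, such that:
\begin{itemize}
\item the real primes and the primes above $p$ split completely;
\item above each prime ramified in $K_*/k_*$, all completions of $k_0$ are isomorphic to that of $K_*$;
\item some further prime is totally ramified.
\end{itemize}
Then $K_0:=K_*k_0$ is as required.

Apply Proposition \ref{rank} to $K_0/k_0$. We have $[k_0:\Q]>6g^3\cdot g(g+2)$.
So for large $n$ we obtain an admissible $G$-extension $K_1/k_1$ with
\begin{equation}\label{K1}
[k_1:\Q]\ge6g^3(d(A_{K_1})+1).
\end{equation}
Now apply Proposition \ref{step} with $Q=0$ repeatedly.
By Remark \ref{rem1} we get admissible $G$-extensions $K_i/k_i$ $(i\ge1)$ with $[k_{i+1}:k_i]=p$, and
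surjections $\Pi_{K_{i+1}}\to\Pi_{K_i}$ that induce isomorphisms $\cG_{K_{i+1}}\simeq\cG_{K_i}$. Put
\[
\Pi:=\varprojlim_i\Pi_{K_i}.
\]
The kernel $\pi$ of $\Pi\to G$ is a pro-$p$ group with finite abelianization $A_{K_1}$.
So $\Pi$ is a $p$-cover and $\Pi^{\ab}$ is finite.
For each $c$ the group $\Pi^{(c)}=\varprojlim_i\Pi_{K_i}^{(c)}$ is finite.
Hence $\Pi^{(c)}\simeq\Pi_{K_i}^{(c)}$ for all large $i$.

(1) The Frattini series of the kernel of $\Gamma\to\Pi^{(c)}$ gives surjections
\[
\Gamma=\Gamma_l\longrightarrow\cdots\longrightarrow\Gamma_1\longrightarrow\Gamma_0=\Pi^{(c)}
\]
with elementary abelian kernels, and $\Gamma_j=\Gamma_j^{(c)}$ for all $j$.
Choose $i$ so large that $\Pi_{K_i}^{(c)}\simeq\Pi^{(c)}$ and that $[k_i:\Q]$ exceeds the bound of
Lemma \ref{layer} for every $\Gamma_j$.
Starting from $K_i/k_i$, we apply Lemma \ref{layer} $l$ times and obtain the required extension.
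Its degree can be made arbitrarily large by increasing $i$.

(2) Let $A$ be the kernel of $\cG\to G$. Choose $c\ge1$ with $p^{c-1}A=0$.
Then $\Pi^{\ab}$ is a quotient of $\Pi^{(c)}$. Put
\[
\Gamma:=\Pi^{(c)}\times_{\Pi^{\ab}}\cG .
\]
The kernel of $\Gamma\to G$ is a subgroup of $(\pi/\pi_c)\times A$ that maps onto both factors.
Its commutator subgroup is that of $\pi/\pi_c$.
Hence $\Gamma=\Gamma^{(c)}$ and $\Gamma^{\ab}\simeq\cG$.

By (1) there is an extension $K/k$ with $\Pi_K^{(c)}\simeq\Gamma$.
Then $\cG_K/p^cA_K\simeq\cG$, and in particular $A_K/p^cA_K\simeq A$.
Since $p^{c-1}A=0$, this forces $p^{c-1}A_K=0$. Thus $\cG_K\simeq\cG$.

For the last assertion, fix one extension $K_0/k_0$ as above, constructed for any one prime.
Let $p$ divide neither the class number nor the discriminant of $K_0$.
Then $K_0/k_0$ is admissible for $p$ and satisfies \eqref{K1}.
So we may take $K_1=K_0$, which gives $\pi=1$.
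\hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{thm1}.}\ \ \
For each $p$ take $\Pi$ as in Theorem \ref{thm2}, and let $J_p$ be the kernel of $\Pi^{\ab}\to G$.
We may suppose that $J_p=0$ for all but finitely many $p$. Put $J:=\bigoplus_pJ_p$.
Given $p$ and $A$, apply Theorem \ref{thm2}(2) to $\cG:=A\rtimes\Pi^{\ab}$, where $\Pi^{\ab}$ acts through $G$.
The kernel of $\cG\to G$ is $A\oplus J_p$.
\hfill$\Box$

\begin{rem}
The module $J$ can be given an explicit shape.
Choose a finitely generated free group $\mathcal{F}$ and a surjection $\mathcal{F}\to G$ that lifts to a surjection onto $\Pi^{\ab}$ for
each $p$. Let $\mathcal{R}$ be the abelianization of its kernel, and put $e:=\#J$.
Theorem \ref{thm2}(2) shows that Theorem \ref{thm1} also holds with $J$ replaced by $\mathcal{R}/e\mathcal{R}$, the relation module of $G$
modulo $e$.
\end{rem}

\section{Application to the Galois module structure of unit groups}
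We follow the argument of \cite[Section 3]{KO}, with $B(\Pi^{\ab})$ in place of the augmentation ideal.

\medskip

{\bf Proof of Corollary \ref{cor1}.}\ \ \
Let $\Pi$ be as in Theorem \ref{thm2}. Choose exact sequences
\[
0\to C\to F_1\to X_1\to0,\qquad0\to X_2\to F_2\to B(\Pi^{\ab})\to0,
\]
where $F_1$ and $F_2$ are free, and $X_1$ and $X_2$ are lattices.
The first is the dual of a free presentation of the dual of $C$.
Each $X_i\otimes\Q_p$ is the sum of $\Q_p$ and a free $\Q_p[G]$-module.
After adding free summands, we may therefore embed $X_1$ in $X_2$ with finite index.

Put $B:=F_2/X_1$. Then $B$ maps onto $B(\Pi^{\ab})$, and hence onto $I$, with finite kernel.
By \eqref{split} and its naturality, $B\simeq B(\cG)$ for a finite $p$-cover $\cG=\cG^{\ab}$ which maps onto $\Pi^{\ab}$.
Theorem \ref{thm2}(2) gives an unramified totally real $G$-extension $K/k$ with $\cG_K\simeq\cG$ and
$\mathrm{rank}_{\Z_p}\cE_K\ge\mathrm{rank}_{\Z_p}C$.

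Since $p$ is odd, the module $P$ in \eqref{tate} is torsion free, and hence projective.
We compare \eqref{tate} with $0\to C\to F_1\to F_2\to B\to0$. Schanuel's lemma gives
\[
\cE_K\oplus F_1\oplus F\simeq C\oplus P\oplus F_2 .
\]
It follows that $P\otimes\Q_p$ is free. So $P$ is free, because a projective $\Z_p[G]$-module is determined by its
character \cite[Section 16]{Se}.
The Krull--Schmidt theorem and the inequality of ranks now give
$\cE_K\simeq C\oplus\Z_p[G]^{\oplus s}$ with $s\ge0$.
\hfill$\Box$

\end{document}
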